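\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Hypotheses}[Theorem]{Hypotheses}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ii}{\mathrm i}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\tr}{\operatorname{tr}}
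\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Spectral boundary value problems for first order elliptic systems,\\ under sharp coefficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $L^2$ weak solutions of an elliptic system $a^j\partial_ju+bu=f$ with a spectral boundary condition lie in $H^1$ up to the boundary, provided the $a^j$ have vanishing mean oscillation and belong to $W^{1,p}$ for some $p>2$, and $b\in L^n$ ($L^{2+\epsilon}$ if $n=2$). The exponent $p$ does not depend on the dimension $n$, the system need not be of Dirac type, and no additional derivatives are required along the boundary. Counterexamples show that both exponents are optimal and that the oscillation condition cannot be omitted. For the full class of graph boundary conditions of Bartnik and Chru\'sciel, in dimension $n\ge3$, the optimal exponent is instead $p=n$, and then boundedness of the $a^j$ can replace continuity. We also obtain solvability criteria, and a Fredholm theorem for coefficients which are merely continuous.
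\end{abstract}

\tableofcontents

\section{Introduction}

Hilbert space methods for a first order elliptic system
\begin{equation}\label{eq}
\cL u:=a^j\partial_ju+bu=f
\end{equation}
lead to solutions which are only square integrable. To use them one must know that they lie in $H^1$ up to the boundary. In spinorial proofs of mass inequalities the boundary condition is often the nonlocal one of Atiyah, Patodi and Singer \cite{APS}, and the metric may be rough. This raises the question of how much coefficient regularity the \emph{weak-strong} property needs.

Bartnik and Chru\'sciel \cite[Theorem 6.4]{BC} proved the property on an $n$-manifold $M$ with compact boundary $Y$, assuming that the boundary operator $A$ is self-adjoint and that
\begin{equation}\label{old}
a^j\in W^{1,n}\cap C^0,\quad b\in L^n,\qquad
a^j|_Y\in W^{1,n-1}\cap C^0,\quad b|_Y\in L^{n-1},
\end{equation}
with larger exponents in low dimensions. Their boundary conditions are
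\begin{equation}\label{graph}
Pu_0=\sigma+K(1-P)u_0,
\end{equation}
where $u_0=u|_Y$, $P$ is a positive spectral projection of $A$, and $K$ is bounded on $H^{1/2}(Y)$ and $H^{-1/2}(Y)$. Elliptic boundary conditions were later classified by Ballmann, Br\"uning and Carron \cite{BBC} for Dirac systems with Lipschitz coefficients, and by B\"ar and Ballmann \cite{BB} for smooth operators with self-adjoint $A$. B\"ar and Bandara \cite{BBan} removed self-adjointness; that paper and its successors \cite{BGS,BBan2} assume smooth coefficients. Results with rougher coefficients concern other questions. They include interior estimates for coefficients of vanishing mean oscillation (VMO) \cite{CFL,Ta}, layer potentials on domains with VMO normal \cite{HMT}, Weyl's lemma for the planar Beltrami equation \cite{CFMOZ}, and interior regularity for Dirac operators of rough metrics in dimension three \cite{LeF}. For spectral boundary conditions we know of no Sobolev hypotheses weaker than \eqref{old}.

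In this paper we find the optimal exponents, for arbitrary elliptic systems. We describe the outcome for $n\ge3$; the main result is Theorem~\ref{main}.
\begin{enumerate}
\item For the whole class \eqref{graph}, the weak-strong property holds if $a^j\in W^{1,n}\cap L^\infty$ and $b\in L^n$. Continuity, the conditions on $Y$ in \eqref{old}, and self-adjointness can all be dropped.
\item For the spectral condition $Pu_0=\sigma$, for chiral conditions, and for \eqref{graph} with $K$ pseudo-differential, it is enough that $b\in L^n$ and that
\[
a^j\in W^{1,p}\quad\text{for some } p>2,
\]
with $a^j$ continuous, or bounded and VMO up to the boundary.
\item The second statement fails for $p=2$ in every dimension. It also fails if $p<n$ and VMO is omitted, or if $L^n$ is replaced by $L^s$ with $s<n$. The first statement fails if $W^{1,n}$ is replaced by $W^{1,p}\cap C^0$ with $p<n$.
\end{enumerate}

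The proof follows the idea of Calder\'on and Seeley \cite{Se} of comparing $P$ with an operator $\cC$ which reproduces the Cauchy data of solutions. Compactness of $\cC-P$ is known for smooth operators (see \cite{BLZ}) and for Lipschitz Dirac systems \cite[Theorem C]{BBC}. When $p<n$ the coefficients need not multiply $H^1$, so the usual duality between $H^{1/2}$ and $H^{-1/2}$ is not available. We therefore place the boundary values of weak solutions in a larger space $\cZ$. The main step is to show that $P$ acts on $\cZ$, and that $\cC-P$ is compact there. This is done with a frozen-coefficient Cauchy integral which approximately solves the equation and its boundary model at the same time.

The problem is formulated in \S\ref{s2}. In \S\ref{s3} we collect the interior theory, which rests on known methods. The projection $P$ is constructed in \S\ref{s4}, and boundary regularity is proved in \S\ref{s5}. Fredholm properties follow in \S\ref{s6}. In \S\ref{s7} we treat boundary operators whose zero order term is a distribution, such as the boundary Dirac operator of a $W^{1,n}$ metric. Examples and counterexamples are given in \S\ref{s8}.

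\section{The boundary value problem}\label{s2}

Let $M$ be a smooth manifold of dimension $n\ge2$ with compact boundary $Y$ and a smooth measure. Let $E,F$ be smooth Hermitian bundles of equal rank; real bundles may be complexified. We fix a collar $Y\times[0,3)$ with coordinates $(y^i,x)$, $x=x^n$, and take the measure, bundles and inner products to be of product form there. (A change of measure only rescales the test fields below.) Charts and frames on the collar are chosen independent of $x$.

As in \cite{BC}, put $n^*=n$ for $n\ge3$ and $1^*=2$, and let $2^*$ be any fixed number in $(2,4]$. Fix $p$ with $2<p\le n^*$, and define conjugate exponents $1<q<2<r<\infty$ by
\begin{equation}
\frac1q=\frac12+\frac1p,\qquad \frac1r=\frac12-\frac1p .
\end{equation}
We call a coefficient $b$ \emph{subordinate} if multiplication by $\chi b$ is compact from $W^{1,s}$ to $L^s$, for all $\chi\in C_c^\infty(M)$ and $1<s\le2$. Every $b\in L^{n^*}_\loc$ is subordinate, by the Sobolev inequality and approximation by bounded functions.

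\begin{Hypotheses}\label{hyp}
The operator $\cL$ of \eqref{eq}, from sections of $E$ to sections of $F$, satisfies the following.
\begin{enumerate}
\item[(i)] $a^j\in W^{1,p}_\loc(M)$, and locally there is $\eta>0$ such that
$\eta|\xi||V|\le|\xi_ja^jV|\le\eta^{-1}|\xi||V|$ almost everywhere, for all real covectors $\xi$ and all $V\in E$.
\item[(ii)] The $a^j$ are locally VMO in the interior. In boundary charts they remain locally VMO when continued to $x<0$ by their traces $a^j(y,0)$.
\item[(iii)] $b\in L^p_\loc(M)$, and $b$ is subordinate.
\end{enumerate}
\end{Hypotheses}

\begin{Remark}\label{crit}
Condition (iii) holds if $b\in L^{n^*}_\loc$, and (ii) holds if the $a^j$ are continuous. When $p=n^*$, (ii) follows from (i). Indeed, let $\Omega=\Omega'\times(0,\ell)$ be a cube and $\bar a$ the mean of $a$ over $\Omega$. By the Poincar\'e and trace inequalities, the means of $|a-\bar a|$ over $\Omega$ and over $\Omega'\times\{0\}$ are at most $C\|\partial a\|_{L^n(\Omega)}$, which tends to zero uniformly with $\ell$. Interior cubes need only the Poincar\'e inequality.
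\end{Remark}

Write $u_0=\tr u$ for the trace on $Y$, and $B_s=W^{1-1/s,s}(Y)$ for the trace space of $W^{1,s}$. Thus $B_2=H^{1/2}$. We shall use the reflexive space
\begin{equation}
\cZ=H^{-1/2}(Y)+B_q,\qquad\text{with dual}\quad \cZ^*=H^{1/2}(Y)\cap B_q^* .
\end{equation}
If $p=n^*$ then $\cZ=H^{-1/2}(Y)$, by Sobolev embedding. Let $\fB$ be the algebra of bounded operators on $H^{1/2}(Y)$ which extend to bounded operators on $\cZ$. It contains the classical pseudo-differential operators of order zero. In $\fB$ we write $T\approx T'$ if $T-T'$ is compact both on $H^{1/2}$ and on $\cZ$. Elsewhere $T\equiv T'$ means that $T-T'$ is compact between the spaces under discussion.

Fix an even cutoff $\zeta(x)$, supported in $|x|<1$ and equal to $1$ near $0$. Let $J_x$ be mollification on $Y$ at scale $x$, defined using charts and a partition of unity, and set $eh=\zeta(x)J_xh$ for $x>0$. By the description of Besov spaces through local means \cite{Tr}, $e$ is a bounded right inverse $B_s\to W^{1,s}$ of the trace, and $e:B_q^*=B^{-1/r}_{r,r}\to L^r$ is bounded. Hence
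\begin{equation}\label{ext}
e:\cZ^*\to H^1\cap L^r\quad\text{is bounded.}
\end{equation}

The formal adjoint $\cL^\dagger\phi=-\partial_j(a^{j*}\phi)+b^*\phi$ (in coordinates in which the measure is Lebesgue measure) maps $H^1_c\cap L^r$ into $L^2$. Here compactly supported sections need not vanish on $Y$. On the collar put $\nu=a^{n*}$. Multiplication by $\nu^{\pm1}$ preserves $H^1\cap L^r$.

\begin{Definition}\label{weak}
Let $\cK$ be a bounded projection on $H^{1/2}(Y)$, let $\sigma\in\cK H^{1/2}$ and $f\in L^2_\loc(M)$. A section $u\in L^2_\loc(M)$ is a \emph{weak solution} of
\begin{equation}\label{bvp}
\cL u=f,\qquad \cK u_0=\sigma
\end{equation}
if
\begin{equation}\label{wk}
\int_M\la u,\cL^\dagger\phi\ra=\int_M\la f,\phi\ra+\oint_Y\la\sigma,\nu\phi_0\ra
\end{equation}
for all $\phi\in H^1_c\cap L^r$ satisfying the adjoint boundary condition
\begin{equation}\label{adj}
\oint_Y\la h,\nu\phi_0\ra=0\qquad\text{for all } h\in\ker\cK .
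\end{equation}
\end{Definition}

Solutions in $H^1_\loc$ are weak solutions, by Green's formula. If $p=n^*$ then $H^1_c\subset L^r$, and for $\cK=P-K(1-P)$ we recover \cite[Definition 6.3]{BC}.

\section{Interior regularity}\label{s3}

In this section $X$ is a manifold without boundary. We assume that the $a^j$ are locally VMO and satisfy the ellipticity bounds in Hypotheses~\ref{hyp}(i), and that $b$ is subordinate. No derivatives of $a^j$ are used before Theorem~\ref{int}. We start with a standard fact.

\begin{Lemma}\label{index}
Let $X_1\subset X_0$ and $Y_1\subset Y_0$ be continuous inclusions of Banach spaces, with $Y_1$ dense in $Y_0$. Suppose $T:X_0\to Y_0$ is Fredholm and restricts to a Fredholm operator $X_1\to Y_1$ of the same index. If $u\in X_0$ and $Tu\in Y_1$, then $u\in X_1$. This applies when $X_j=Y_j$ and $T-1$ is compact on both spaces.
\end{Lemma}

\begin{proof}
The natural map between the kernels is injective. The map $Y_1/TX_1\to Y_0/TX_0$ has dense range, so is surjective. Since the indices agree, both maps are bijective, which is the assertion.
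\end{proof}

Coefficients will be frozen by the following device. Let $\Psi$ be a smooth map from a neighbourhood of a compact set $\mathfrak a\subset\R^D$ to a Banach space. Multiplying by a cutoff and expanding in a Fourier series gives
\begin{equation}\label{series}
\Psi(\alpha)=\sum_k\exp(\ii k\cdot\alpha)\Psi_k\qquad(\alpha\in\mathfrak a),
\end{equation}
where $k$ runs over a lattice and $\|\Psi_k\|$ decreases faster than any power of $|k|$. We also use Uchiyama's theorem \cite{Uc}, \cite[Ch.~1, \S11]{Ta}: if $T$ is a classical pseudo-differential operator of order zero on a torus and $d\in L^\infty\cap\VMO$ is scalar, then $[T,d]$ is compact on $L^s$ for $1<s<\infty$. The next argument is that of \cite{CFL,Ta}.

\begin{Proposition}\label{param}
For each $\chi\in C_c^\infty(X)$ there is an operator $Q_\chi$ with compactly supported kernel which is bounded $L^s\to W^{1,s}$ for $1<s\le2$, and satisfies
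\[
\cL Q_\chi\equiv\chi\ \text{ on }L^s,\qquad
Q_\chi\cL\equiv\chi\ \text{ on }W^{1,s},\qquad
[\nabla Q_\chi,d]\equiv0\ \text{ on }L^s
\]
for every scalar $d\in L^\infty\cap\VMO$ and every smooth connection $\nabla$.
\end{Proposition}

\begin{proof}
We may assume that $\chi$ is supported in a chart, viewed as a subset of $\T^n$. Let $\tilde\chi$ be a cutoff in the chart, equal to $1$ near $\supp\chi$. The values of $a=(a^j)$ lie in a compact set of elliptic $n$-tuples. Apply \eqref{series} to $\Psi(\alpha,\xi)=(\ii\alpha^j\xi_j)^{-1}$. The $\Psi_k(\xi)$ are smooth and homogeneous of degree $-1$; put $\Psi_k(0)=0$. By Mikhlin's theorem the norms of $\Psi_k(D):L^s\to W^{1,s}$ decrease rapidly. Set
\[
Q_\chi=\tilde\chi\sum_k\Psi_k(D)\,\chi\mu_k,\qquad \mu_k=\exp(\ii k\cdot a)\in L^\infty\cap\VMO .
\]
Then $\partial_lQ_\chi\equiv\tilde\chi\sum_k\partial_l\Psi_k(D)\chi\mu_k$, and the last assertion follows from Uchiyama's theorem. By the same theorem we may move all scalar coefficient functions to the left of the operators $\partial_l\Psi_k(D)$, with compact error. After this, $a^l\partial_lQ_\chi$ has symbol $\chi$ and $\partial_lQ_\chi a^j\partial_j$ has symbol $\ii\xi_l\chi$, for $\xi\ne0$. As $b$ is subordinate, we get $\cL Q_\chi\equiv\chi$ and $\partial_l(Q_\chi\cL-\chi)\equiv0$. Rellich's theorem completes the proof.
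\end{proof}

\begin{Corollary}\label{cor}
Let $1<s\le2$.
\begin{enumerate}
\item[(a)] For $u\in W^{1,s}$ supported in a fixed compact set, $\|u\|_{W^{1,s}}\le C(\|\cL u\|_{L^s}+\|u\|_{L^s})$.
\item[(b)] If $u\in W^{1,s}_\loc$ and $\cL u\in L^2_\loc$, then $u\in H^1_\loc$.
\item[(c)] If $X$ is compact, there is an operator $Q\equiv Q_1$, bounded $L^s\to W^{1,s}$ for $s=q,2$, with
\[
Q\cL=1-\Pi,\qquad \cL Q=1-\Pi' .
\]
Here $\Pi,\Pi'$ are finite rank projections, bounded from $L^q$ to $H^1$, and $\cL\Pi=0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
A compact operator $T$ on $W^{1,s}$ satisfies $\|Tu\|\le\epsilon\|u\|_{W^{1,s}}+C_\epsilon\|u\|_{L^s}$ for every $\epsilon>0$. Taking $T=Q_\chi\cL-\chi$ gives (a).

For (b), let $1/s_1=\max(1/2,1/s-1/n)$ and take cutoffs with $\chi\chi_1=\chi_1$. Then $(1+T)\chi_1u=Q_\chi\cL(\chi_1u)\in W^{1,s_1}$, so $\chi_1u\in W^{1,s_1}$ by Lemma~\ref{index}. Now iterate.

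For (c), $\cL:W^{1,q}\to L^q$ is Fredholm, and its kernel lies in $H^1$ by (b). Let $\Pi$ be a projection onto the kernel, defined by pairing with smooth sections. Let $\Pi'$ project along the range onto a space of smooth sections. The corresponding generalised inverse $Q$ is bounded $L^2\to H^1$, by (b) and the closed graph theorem. Finally $Q\equiv Q_1\cL Q\equiv Q_1$.
\end{proof}

If $a^j\in W^{1,p}_\loc$, then $a^j\partial_ju=\partial_j(a^ju)-(\partial_ja^j)u$ is a distribution for $u\in L^2_\loc$. For a mollifier $\rho_\epsilon$ we have
\[
[a\partial_j,\rho_\epsilon*]u(z)=\int\big(a(z)-a(z-w)\big)\partial_j\rho_\epsilon(w)u(z-w)\,dw+\rho_\epsilon*\big((\partial_ja)u\big)(z).
\]
Since $\|a-a(\cdot-w)\|_{L^p}\le|w|\|\partial a\|_{L^p}$, this gives the commutator bound of Friedrichs and DiPerna--Lions \cite{DL},
\begin{equation}\label{comm}
\|[a\partial_j,\rho_\epsilon*]u\|_{L^s}\le C\|\partial a\|_{L^p}\|u\|_{L^t},\qquad (t,s)=(2,q)\text{ or }(r,2).
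\end{equation}

\begin{Theorem}\label{int}
Suppose also that $a^j\in W^{1,p}_\loc$ and $b\in L^p_\loc$. If $u\in L^2_\loc$ and $\cL u\in L^2_\loc$, then $u\in H^1_\loc$.
\end{Theorem}

\begin{proof}
We may assume that $u$ is supported in a chart. By \eqref{comm}, $\cL(\rho_\epsilon*u)$ is bounded in $L^q$. So $u\in W^{1,q}$ by Corollary~\ref{cor}(a), and $u\in H^1$ by Corollary~\ref{cor}(b).
\end{proof}

\section{Spectral projections}\label{s4}

We return to Hypotheses~\ref{hyp}. On the collar write
\[
L=(a^n)^{-1}\cL=\partial_x+\alpha^i\partial_i+\beta,\qquad\text{so that}\quad \cL^\dagger\phi=L^\dagger(\nu\phi),
\]
where $i$ runs from $1$ to $n-1$. The operator $L$ again satisfies the hypotheses. A \emph{boundary operator} is any differential operator on $E|_Y$ which in charts has the form
\begin{equation}\label{A}
A=\alpha_0^i\partial_i+c,\qquad \alpha_0^i=\alpha^i|_Y,\quad c\in L^{(n-1)^*} .
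\end{equation}
An example is $\alpha^i_0\nabla_i$, for a smooth connection $\nabla$. We put $L_A=\partial_x+A$.

Let $N=Y\times(\R/4\mathbb Z)$. We regard $L$ as an operator on $N$, by extending its coefficients evenly from $0\le x\le2$. By (ii), $\alpha_0$ is VMO, and so is the function equal to $\alpha-\alpha_0$ for $x>0$ and to zero for $x<0$. Reflecting, and using a smooth partition of unity near $x=2$, we obtain on $N$
\begin{equation}\label{split}
\alpha-\alpha_0=d_++d_-,\qquad d_\pm\in L^\infty\cap\VMO,\qquad d_\pm=0\ \text{ for } 0<\mp x<1 .
\end{equation}
Also $c$ is subordinate on $N$, by the Sobolev inequality on each slice. Thus Corollary~\ref{cor} applies to $L$ and to $L_A$ on $N$. We denote the resulting operators by $Q,\Pi,\Pi'$ and $Q_A,\Pi_A,\Pi_A'$. Theorem~\ref{int} applies to $L$, but in general not to $L_A$.

Put $\Lambda=(1+\nabla^*\nabla)^{1/2}$ on $Y$, and let $H^t_\lambda$ be $H^t(Y)$ with the norm $\|(\Lambda^2+\lambda^2)^{t/2}h\|_{L^2}$. The next proof is a form of Agmon's method \cite{Ag}.

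\begin{Lemma}\label{spec}
The operator $A$, with domain $H^1(Y)$, has compact resolvent and has finitely many eigenvalues in each vertical strip. If none is imaginary, then $R(\lambda)=(A+\ii\lambda)^{-1}:L^2\to H^1_\lambda$ is bounded uniformly in $\lambda\in\R$.
\end{Lemma}

\begin{proof}
Fourier series in $x$ identify the Fredholm operator $L_A:H^1(N)\to L^2(N)$ with the orthogonal sum of the operators $A+\ii\lambda:H^1_\lambda\to L^2$, $\lambda\in\frac\pi2\mathbb Z$. All but finitely many summands therefore have inverses, and these are uniformly bounded. The inclusion $H^1_\lambda\to L^2$ has norm at most $|\lambda|^{-1}$, so a Neumann series extends the conclusion to all large $\lambda$ in any horizontal strip. The rest follows from Rellich's theorem.
\end{proof}

After adding a real constant to $c$, we assume from now on that $A$ has no eigenvalue on the imaginary axis. By Plancherel's theorem, $L_A:H^1(Y\times\R)\to L^2(Y\times\R)$ then has a bounded inverse $G$.

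A \emph{lift} of $h\in B_s$ is a section $v$, supported in $|x|\le1$ and of class $W^{1,s}$ on each side of $Y=\{x=0\}$, whose one-sided traces satisfy $v_+-v_-=h$. For instance $eh$, extended by zero, is a lift. \emph{Differential operators are applied to such sections on each side separately.} Two lifts of $h$ differ by a section which is $W^{1,s}$ across $Y$. Hence, for $h\in H^{1/2}$, the section $w=v-GL_Av$ does not depend on the lift. It is the unique piecewise $H^1$ solution of $L_Aw=0$ with jump $h$. We define
\begin{equation}\label{P}
Ph=w_+=v_+-T_AL_Av,\qquad T_A=\tr G .
\end{equation}
Thus $P$ is the bounded projection of $H^{1/2}$ onto the traces of $H^1$ solutions of $L_Aw=0$ in $x>0$, along the traces of those in $x<0$. The Fourier transform of $w$ in $x$ is $R(\lambda)h$, and inversion at the jump gives
\begin{equation}\label{pv}
Ph=\frac h2+\frac1{2\pi}\lim_{\ell\to\infty}\int_{-\ell}^{\ell}(A+\ii\lambda)^{-1}h\,d\lambda\qquad\text{in }L^2(Y).
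\end{equation}
So $P$ is the spectral projection for the right half plane. If $A$ is self-adjoint, it is the orthogonal projection onto the positive eigenspaces.

\begin{Lemma}\label{TA}
On sections supported in $|x|\le1$, and for $s=q,2$, the operator $T_A$ is bounded $L^s\to B_s$, and $T_A\equiv\tr Q_A$.
\end{Lemma}

\begin{proof}
Let $\chi\in C_c^\infty(-2,2)$ equal $1$ near $[-1,1]$. For $f$ supported in $|x|\le1$,
\[
L_A(\chi Q_Af)=f+Tf,\qquad Tf=\chi'Q_Af-\chi\Pi_A'f .
\]
By Corollary~\ref{cor}(b) and the closed graph theorem, $T$ is bounded $L^q\to H^1$, and hence compact $L^q\to L^2$. For $f\in L^2$ we have $T_Af=\tr Q_Af-\tr GTf$, and the lemma follows.
\end{proof}

\section{Boundary regularity}\label{s5}

We first give boundary values to weak solutions. Let $\cD$ consist of those $u\in L^2(Y\times[0,1])$, vanishing near $x=1$, for which the distribution $Lu$ on $Y\times(0,1)$ lies in $L^q$. By \eqref{ext}, the formula
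\begin{equation}\label{trace}
\la u_0,g\ra=\int_{x>0}\big(\la u,L^\dagger eg\ra-\la Lu,eg\ra\big),\qquad g\in\cZ^*,
\end{equation}
defines $u_0\in\cZ$, with
\begin{equation}\label{trest}
\|u_0\|_\cZ\le C(\|u\|_{L^2}+\|Lu\|_{L^q}).
\end{equation}
If $u\in\cD\cap W^{1,q}$, Green's formula with smooth $g$ shows that $u_0$ is the usual trace.

\begin{Lemma}\label{dens}
Let $u\in\cD$.
\begin{enumerate}
\item[(a)] There are $u_\epsilon\in\cD\cap W^{1,q}$ such that $u_\epsilon\to u$ in $L^2$, $Lu_\epsilon\rightharpoonup Lu$ weakly in $L^q$, and $(u_\epsilon)_0\rightharpoonup u_0$ weakly in $\cZ$.
\item[(b)] If $Lu\in L^2$ and $u_0\in H^{1/2}$, then $u\in H^1$ and
\begin{equation}\label{dir}
\|u\|_{H^1}\le C(\|Lu\|_{L^2}+\|u\|_{L^2}+\|u_0\|_{H^{1/2}}).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Localise to a chart of $Y$ and mollify in $y$ only. By \eqref{comm} on each slice and H\"older's inequality in $x$, $Lu_\epsilon$ is bounded in $L^q$, and so converges weakly to $Lu$. The $y$-derivatives of $u_\epsilon$ lie in $L^2$, so the equation gives $\partial_xu_\epsilon\in L^q$. Convergence of the traces follows from \eqref{trace}.

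(b) The section $v=u-eu_0$ has $v_0=0$ and $Lv\in L^2$. Apply Green's formula to $v_\epsilon$ and a smooth section on $N$. In the limit there is no boundary term, so the extension of $v$ by zero satisfies $Lv\in L^2(N)$ in distributions. Now use Theorem~\ref{int} and Corollary~\ref{cor}(a).
\end{proof}

Next we imitate \eqref{P} for $L$. If $v$ is a lift of $h\in B_s$, $s=q,2$, put
\begin{equation}\label{C}
Sh=v-\Pi v-QLv,\qquad \cC h=(Sh)_+ .
\end{equation}
This does not depend on the lift, since $QL=1-\Pi$ on $W^{1,s}(N)$. Moreover $LSh=\Pi'Lv$. If $u\in\cD\cap W^{1,q}$, then its extension by zero is a lift of $u_0$, whence
\begin{equation}\label{repr}
(1-\cC)u_0=\tr(\Pi u+QLu).
\end{equation}

To estimate $P$ and $\cC$ on $H^{-1/2}$ we need a better lift than $eh$. This is where the Sobolev condition on $a^j$ matters most.

\begin{Lemma}\label{U}
There is a linear map $U$, assigning to each smooth $h$ a piecewise $H^1$ lift, such that $U$ is bounded $H^{-1/2}\to L^2$, and both $LU$ and $L_AU$ are compact $H^{-1/2}\to L^q$.
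\end{Lemma}

\begin{proof}
By a partition of unity we may assume that $h$ is supported in a fixed compact subset of a chart, viewed as a subset of $\T^{n-1}$. Let $\chi(y,x)$ be a cutoff, supported over the chart and in $|x|<1$, which equals $1$ on that subset when $x=0$.

Let $\alpha$ be a constant tuple for which $\partial_x+\alpha^i\partial_i$ is elliptic. For $\xi\ne0$ the matrix $\ii\alpha\cdot\xi$ has no imaginary eigenvalue. Let $p_\pm$ be its spectral projections for the right and left half planes, and put
\[
\Phi(\alpha,x,\xi)=\pm\exp(-\ii x\,\alpha\cdot\xi)\,p_\pm\qquad(\pm x>0).
\]
For $\xi=0$ take $p_+=1$ and $p_-=0$. Then $(\partial_x+\ii\alpha\cdot\xi)\Phi=0$ for $x\ne0$, and $\Phi$ jumps by $1$ at $x=0$. Cauchy's formula shows that $\Phi$, $(1+|\xi|)^{-1}\partial_x\Phi$ and all their $\alpha$-derivatives are $O(\exp(-\eta|x||\xi|))$ for some $\eta>0$, locally uniformly in $\alpha$. So \eqref{series} gives coefficients with
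\[
|\Phi_k|+(1+|\xi|)^{-1}|\partial_x\Phi_k|\le\epsilon_k\exp(-\eta|x||\xi|),
\]
where $\epsilon_k$ decreases rapidly. By Plancherel's theorem, $w_k=\Phi_k(x,D_y)h$ satisfies
\begin{equation}\label{wk2}
\|x^j\partial_y^jw_k\|_{L^2(|x|<1)}\le C_j\epsilon_k\|h\|_{H^{-1/2}},\qquad j\ge0 .
\end{equation}
Thus, for $V\in L^p$, the map $h\mapsto Vx^j\partial_y^jw_k$ from $H^{-1/2}$ to $L^q$ has norm at most $C_j\epsilon_k\|V\|_{L^p}$. It is compact when $V$ is bounded and vanishes near $x=0$, and hence for all $V\in L^p$.

Now use the coefficients of $L$ on $N$ to define
\[
Uh=\sum_k\chi\mu_kw_k,\qquad \mu_k(y,x)=\exp(\ii k\cdot\alpha(y,x)).
\]
We have $|\mu_k|=1$ and $\|\chi\mu_k\|_{W^{1,p}(N)}\le C(1+|k|)$. So $Uh$ is a piecewise $H^1$ lift of $h$, and $U$ is bounded $H^{-1/2}\to L^2$. By construction $\sum_k\mu_k(\partial_x+\alpha^i\partial_i)w_k=0$. Therefore
\[
LUh=\sum_k\big(\partial_x(\chi\mu_k)+\alpha^i\partial_i(\chi\mu_k)+\beta\chi\mu_k\big)w_k ,
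\]
which is a norm convergent sum of compact operators.

We have $L-L_A=d^i\partial_i+\beta-c$, where $d=\alpha-\alpha_0$. Hardy's inequality gives $d/x\in L^p$, so
\[
d^i\partial_iUh=\sum_k\Big(d^i\partial_i(\chi\mu_k)\,w_k+\frac{d^i}{x}\chi\mu_k\,x\partial_iw_k\Big)
\]
is compact as well, and so is $\beta U$.

It remains to treat $cU$. Let $t=(n-1)^*$, so that $t>q$ and $p_1:=tn/(n-1)\ge p$. Since $cU$ is compact for bounded $c$, it suffices to prove
\begin{equation}\label{cw}
\|cw_k\|_{L^q}\le C\epsilon_k\|c\|_{L^t}\|h\|_{H^{-1/2}} .
\end{equation}
Suppose $\|c\|_{L^t}=1$. Let $\hat w(y,x)$ be the supremum of $|w_k(\cdot,x)|$ over the ball $B(y,|x|)$, and let $\hat c(y,x)^q$ be the mean of $|c|^q$ over that ball. Fubini's theorem gives $\|cw_k\|_{L^q}\le\|\hat c\hat w\|_{L^q}\le\|\hat c\|_{L^p}\|\hat w\|_{L^2}$. The rescaled Sobolev inequality on balls and \eqref{wk2} give $\|\hat w\|_{L^2}\le C\epsilon_k\|h\|_{H^{-1/2}}$. Finally $\hat c\le C\min(m(y),|x|^{-(n-1)/t})$, where $m^q$ is the Hardy--Littlewood maximal function of $|c|^q$. Integrating first in $x$, we find $\iint\hat c^{\,p_1}\le C\int m^t\le C$. This proves \eqref{cw}.
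\end{proof}

\begin{Theorem}\label{compare}
The operators $P$ and $\cC$ belong to $\fB$, and $P\approx\cC$. Moreover $S:\cZ\to L^q$ and $LS:\cZ\to L^2$ are bounded, and \eqref{repr} holds for all $u\in\cD$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the spaces $B_s$, $s=q,2$.} Taking $v=eh$ in \eqref{P} and \eqref{C} shows that $P$ and $\cC$ are bounded on $B_s$, and that $S:B_q\to L^q$ and $LS:B_q\to L^2$ are bounded.

Let $d\in L^\infty\cap\VMO(N)$ be scalar and vanish on $\Sigma$, where $\Sigma$ is $Y\times(-1,0)$ or $Y\times(0,1)$. On $\Sigma$ we have $\nabla Q_A(df)=[\nabla Q_A,d]f$. By Proposition~\ref{param}, $Q_Ad:L^s(N)\to W^{1,s}(\Sigma)$ is compact, and hence so is $\tr Q_Ad:L^s\to B_s$. Apply this to the localised entries of $d_\pm$ in \eqref{split}. Since $\beta$ and $c$ are subordinate, we obtain
\[
\tr Q_A(L-L_A)\equiv0\qquad\text{on piecewise $W^{1,s}$ sections.}
\]
Consequently $\tr Q\equiv\tr Q_AL_AQ\equiv\tr Q_ALQ\equiv\tr Q_A$. In view of Lemma~\ref{TA}, each term of
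\[
\cC-P=-\tr\Pi e+T_A(L_A-L)e+(T_A-\tr Q)Le
\]
is compact on $B_s$.

\emph{Step 2: the space $H^{-1/2}$.} For smooth $h$ take $v=Uh$ instead. Then
\[
Ph=(Uh)_+-T_AL_AUh,\qquad \cC h=(Uh)_+-\tr\Pi Uh-\tr QLUh .
\]
By \eqref{trest} and Lemma~\ref{U}, $h\mapsto(Uh)_+$ is bounded $H^{-1/2}\to\cZ$. The other terms are compact $H^{-1/2}\to B_q$, by Lemmas~\ref{TA} and~\ref{U}. So $P$ and $\cC$ are bounded $H^{-1/2}\to\cZ$, with compact difference. The same lift shows that $S:H^{-1/2}\to L^q$ and $LS:H^{-1/2}\to L^2$ are bounded.

Smooth sections are dense in $H^{-1/2}\cap B_q$, so the extensions found in the two steps agree there, and define operators on $\cZ$. Lemma~\ref{dens}(a) then extends \eqref{repr} to $\cD$.
\end{proof}

In particular the class of $P$ modulo $\approx$ does not depend on the term $c$ in \eqref{A}, and neither does the following notion.

\begin{Definition}\label{ell}
A projection $\cK\in\fB$ is \emph{elliptic} if there is $\cR\in\fB$ with $\cR\cK P\approx P$ and $\cK P\cR\approx\cK$.
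\end{Definition}

The graph conditions \eqref{graph} are elliptic. More precisely, let $P'\approx P$ be a projection in $\fB$, and let $K\in\fB$ have range in that of $P'$. Then
\begin{equation}\label{K}
\cK=P'-K(1-P')
\end{equation}
satisfies $\cK P'=P'$ and $P'\cK=\cK$, so we may take $\cR=\cK$. When $p=n^*$, the requirement $K\in\fB$ says that $K$ and its $L^2$ adjoint are bounded on $H^{1/2}$, which is assumed in \cite{BC}. We can now prove the main result.

\begin{Theorem}\label{main}
Let $\cL$ satisfy Hypotheses~\ref{hyp}. This is the case if $\cL$ is locally uniformly elliptic, $b\in L^{n^*}_\loc$, and either
\[
a^j\in W^{1,p}_\loc\cap C^0\ \text{ with }p>2,\qquad\text{or}\qquad a^j\in W^{1,n^*}_\loc\cap L^\infty_\loc .
\]
Let $\cK$ be elliptic, for example $\cK=P$ or \eqref{K}, and let $f\in L^2_\loc(M)$ and $\sigma\in\cK H^{1/2}(Y)$. Then every weak solution $u$ of \eqref{bvp} lies in $H^1_\loc(M)$ and satisfies \eqref{bvp} in the strong sense. Moreover
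\begin{equation}\label{est}
\|\zeta u\|_{H^1}\le C\big(\|f\|_{L^2(Y\times[0,1])}+\|\sigma\|_{H^{1/2}(Y)}+\|u\|_{L^2(Y\times[0,1])}\big),
\end{equation}
with $C$ independent of $u,f,\sigma$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{int}, $u$ is a strong solution in the interior. Put $w=\zeta u$. Then $w\in\cD$ and $Lw=\zeta(a^n)^{-1}f+\zeta'u\in L^2$. By \eqref{repr},
\begin{equation}\label{half}
(1-\cC)w_0\in H^{1/2},\qquad \|(1-\cC)w_0\|_{H^{1/2}}\le C(\|Lw\|_{L^2}+\|w\|_{L^2}).
\end{equation}
For smooth $g$, the section $\cK^*g$ lies in $\cZ^*$ and annihilates $\ker\cK$. By \eqref{ext}, $\phi=\nu^{-1}\zeta\,e\cK^*g$ is a permitted test field. Comparing \eqref{wk} with \eqref{trace} gives $\la w_0,\cK^*g\ra=\la\sigma,\cK^*g\ra$. Hence $\cK w_0=\sigma$ in $\cZ$.

By Theorem~\ref{compare},
\[
\cM:=(1-\cR\cK)(1-\cC)+\cR\cK\approx1-P+\cR\cK P\approx1 .
\]
We have just shown that $\cM w_0\in H^{1/2}$. Lemma~\ref{index} gives $w_0\in H^{1/2}$, and Lemma~\ref{dens}(b) gives $w\in H^1$.

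The map $w\mapsto(\cM-1)w_0$ is compact $H^1\to H^{1/2}$. Thus
\[
\|w_0\|_{H^{1/2}}\le\|\cM w_0\|_{H^{1/2}}+\epsilon\|w\|_{H^1}+C_\epsilon\|w\|_{L^2}
\]
for any $\epsilon>0$, and \eqref{est} follows from \eqref{dir} and \eqref{half}.
\end{proof}

\section{Fredholm properties}\label{s6}

When $p<n$ the operator $\cL^\dagger$ need not satisfy Hypotheses~\ref{hyp}, since $\partial_ja^j$ need not be subordinate. Regularity of the cokernel therefore needs its own proof.

\begin{Proposition}\label{coker}
Assume Hypotheses~\ref{hyp}, and let $\cK$ be elliptic. Suppose that $\phi\in L^2_\loc(M)$ and $g=\cK^*g\in H^{-1/2}(Y)$ satisfy
\begin{equation}\label{ann}
\int_M\la\cL u,\phi\ra+\la u_0,g\ra=0\qquad\text{for all }u\in H^1_c(M).
\end{equation}
Then $\phi\in H^1_\loc(M)\cap L^r_\loc(M)$, $\cL^\dagger\phi=0$ and $\nu\phi_0=g$.
\end{Proposition}

\begin{proof}
Suppose $\phi\in L^t_\loc$ in the interior, with $2\le t<r$. Let $1/s'=\max(1/r,1/t-1/n)$, with $s$ the conjugate exponent. Take interior cutoffs with $\chi\chi_1=\chi_1$, and put $T=\cL Q_\chi-\chi$. For $f\in L^2$, \eqref{ann} with $u=\chi_1Q_\chi f$ gives
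\[
\int\la(1+T)f,\chi_1\phi\ra=-\int\la[\cL,\chi_1]Q_\chi f,\phi\ra=O(\|f\|_{L^s}).
\]
So $(1+T^*)\chi_1\phi\in L^{s'}$, and $\chi_1\phi\in L^{s'}$ by Lemma~\ref{index}. Iterating, $\phi\in L^r_\loc$ in the interior. Then $\cL^\dagger\phi=0$ implies $a^{j*}\partial_j\phi\in L^2_\loc$, and Theorem~\ref{int} gives interior $H^1$ regularity.

Put $\psi=\nu\phi$ on the collar. For $h\in H^{1/2}$, take $u=\zeta Sh|_{x>0}$ in \eqref{ann}. By Theorem~\ref{compare},
\[
\la\cC h,g\ra=-\int_{x>0}\la\zeta LSh+\zeta'Sh,\psi\ra=O(\|h\|_\cZ),
\]
so $\cC^*g\in\cZ^*$. The operator $\cM'=\cK\cC\cR+1-\cK$ satisfies $\cM'\approx1$ and $(\cM')^*g=\cR^*\cC^*g\in\cZ^*$. Lemma~\ref{index}, for the pair $\cZ^*\subset H^{-1/2}$, gives $g\in\cZ^*$.

Extend $\zeta\psi$ by zero to $N$. For $u\in H^1(N)$, \eqref{ann} gives
\[
\int_N\la Lu,\zeta\psi\ra=-\la u_0,g\ra-\int_{x>0}\la\zeta'u,\psi\ra=O(\|u\|_{W^{1,q}}).
\]
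Taking $u=Qf$ shows that $\zeta\psi\in L^r$. By Green's formula, $\psi'=\zeta\psi-eg\in L^r(N)$ satisfies
\[
\int_N\la Lu,\psi'\ra=-\int_{x>0}\la u,\zeta'\psi+L^\dagger eg\ra=O(\|u\|_{L^2}).
\]
As in the interior, $\psi'\in H^1(N)$. Since $\psi'$ vanishes for $-1<x<0$, its trace is zero.
\end{proof}

The next result covers compact and noncompact manifolds together. Let $\HH$ be a Hilbert space with continuous inclusions $H^1_c(M)\subset\HH\subset H^1_\loc(M)$, the first having dense range, such that $\cL:\HH\to L^2$ is bounded. We assume that for some compact set $\Omega$,
\begin{equation}\label{coer}
\|u\|_\HH\le C\|\cL u\|_{L^2}\qquad\text{for all }u\in H^1_c(M)\text{ vanishing on }\Omega ;
\end{equation}
compare Carron's non-parabolicity at infinity \cite{Ca}. For compact $M$ we have $\HH=H^1(M)$ and may take $\Omega=M$. In the setting of \cite[\S8]{BC}, \eqref{coer} follows from the weighted Poincar\'e and Schr\"odinger--Lichnerowicz inequalities assumed there.

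\begin{Theorem}\label{solv}
Assume Hypotheses~\ref{hyp} and \eqref{coer}, and let $\cK$ be elliptic. Then $(\cL,\cK\tr):\HH\to L^2\times\cK H^{1/2}$ has finite dimensional kernel and closed range. The problem \eqref{bvp}, with $f\in L^2$, has a solution in $\HH$ if and only if
\[
\int_M\la f,\phi\ra+\oint_Y\la\sigma,\nu\phi_0\ra=0
\]
for all $\phi\in L^2\cap H^1_\loc\cap L^r_\loc$ which satisfy $\cL^\dagger\phi=0$ and \eqref{adj}.
\end{Theorem}

\begin{proof}
Combining \eqref{est}, Corollary~\ref{cor}(a) and \eqref{coer} by a partition of unity gives
\[
\|u\|_\HH\le C\big(\|\cL u\|_{L^2}+\|\cK u_0\|_{H^{1/2}}+\|u\|_{L^2(\Omega')}\big)
\]
for some compact $\Omega'$. The first assertion follows by Rellich's theorem. The annihilator of the range consists of the pairs $(\phi,g)$ with $\phi\in L^2$ and $g=\cK^*g$ which satisfy \eqref{ann}. By Proposition~\ref{coker} and Green's formula, these are exactly the pairs $(\phi,\nu\phi_0)$ with $\phi$ as stated.
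\end{proof}

On a compact manifold the Fredholm property itself needs no derivatives of the coefficients.

\begin{Theorem}\label{fred}
Let $M$ be compact. Suppose that Hypotheses~\ref{hyp} hold, or only that the $a^j$ are continuous and elliptic and $b$ is subordinate. Let $\cK$ be any bounded operator from $H^{1/2}(Y)$ to a Banach space $\mathcal H$. Then $(\cL,\cK\tr):H^1\to L^2\times\mathcal H$ is Fredholm if and only if $\cK:PH^{1/2}\to\mathcal H$ is Fredholm.
\end{Theorem}

\begin{proof}
No derivatives of $a^j$ were used in \S\ref{s4} or in Step 1 of Theorem~\ref{compare}, and none are needed for \eqref{dir} and \eqref{repr} when $u\in H^1$. So in both cases $\cC\equiv P$ on $H^{1/2}$, and
\[
(1-P)\tr\equiv T\cL\ \text{ on }H^1(M),\qquad T=\tr Q\,\zeta(a^n)^{-1}.
\]
With \eqref{dir} and Corollary~\ref{cor}(a), this shows that $(\cL,P\tr):H^1\to L^2\times PH^{1/2}$ has finite dimensional kernel and closed range.

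Extend the coefficients of $\cL$ evenly across $Y$, and take $Q_\chi$ as in Proposition~\ref{param} with $\chi=1$ on $M$. Since $L\zeta S:H^{1/2}\to L^2$ is compact,
\[
(f,\sigma)\mapsto Q_\chi f+\zeta S(\sigma-P\tr Q_\chi f)
\]
is a right inverse modulo compact operators. Thus $(\cL,P\tr)$ is Fredholm. The theorem now follows from
\[
\begin{pmatrix}\cL\\ \cK\tr\end{pmatrix}\equiv
\begin{pmatrix}1&0\\ \cK T&\cK\end{pmatrix}
\begin{pmatrix}\cL\\ P\tr\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Self-adjoint boundary operators}\label{s7}

In this section $p=n^*$, so that $\cZ=H^{-1/2}$. If the $\alpha_0^i$ are skew-adjoint, the natural boundary operator is a symmetric one, of the form $\alpha_0^i\partial_i+\frac12\partial_i\alpha_0^i+\cdots$. Without the conditions on $Y$ in \eqref{old}, its zero order term is only a distribution, and \eqref{A} does not apply. We show that its spectral projection can nevertheless be used in \eqref{K}.

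Put $\vartheta=1-1/p>1/2$ and $I=(1-\vartheta,\vartheta)$. The entries of $\alpha_0$ belong to the algebra $\cA=W^{\vartheta,p}(Y)\cap L^\infty$. We say that an operator is of \emph{lower order} if it is compact $H^t(Y)\to H^{t-1}(Y)$ for all $t\in I$. This class is closed under adjoints. By interpolation it contains multiplication by any $c\in L^{(n-1)^*}$.

\begin{Lemma}\label{mult}
Let $f,f'\in\cA$. Multiplication by $f$ has norm at most $C_t\|f\|_\cA$ on $H^t(Y)$ for $|t|<\vartheta$, and multiplication by $f'\partial_if$ is of lower order.
\end{Lemma}

\begin{proof}
Localise to a torus, with Littlewood--Paley operators $\Delta_j$. Since $(n-1)/p\le\vartheta$, Bernstein's inequality gives $\|\Delta_lh\|_{L^r}\le C2^{l\vartheta}\|h\|_{L^2}$. Also $\|\Delta_jf\|_{L^p}\le C2^{-j\vartheta}\|f\|_{W^{\vartheta,p}}$. For $j\ge l$ we deduce the $L^2$ operator bounds
\[
\|\Delta_jf\Delta_l\|\le C2^{(l-j)\vartheta}\|f\|_\cA,\qquad
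\|\Delta_j(\partial_if)\Delta_l\|\le C2^{j(1-\vartheta)+l\vartheta}\|f\|_{W^{\vartheta,p}},
\]
using $\|f\|_{L^\infty}$ in the first when $j-l\le3$. Taking adjoints covers $j<l$. By Schur's test, $f$ is bounded on $H^t$ for $|t|<\vartheta$, and $\partial_if:H^t\to H^{t-1}$ is bounded for $t\in I$. The latter is compact because smooth functions are dense in $W^{\vartheta,p}$.
\end{proof}

Let $A=\alpha_0^i\nabla_i-\kappa$, with $\kappa\in\R$ chosen so that $A$ has no imaginary eigenvalue, and let $P$ be its projection.

\begin{Theorem}\label{sa}
Let $A'=A+c'$ with $c'$ of lower order. Then $A'-z:H^t\to H^{t-1}$ is invertible for all $t\in I$, except for finitely many $z$ in each vertical strip. Suppose no exceptional $z$ is imaginary. Then \eqref{pv}, with $A'$ in place of $A$, defines an operator $P'\in\fB$ with $P'\approx P$.

Suppose in addition that $A'$ is symmetric for an $L^2$ inner product with uniformly positive density in $\cA$. Then $A'$ is self-adjoint on $\{h\in H^{1/2}:A'h\in L^2\}$, with compact resolvent; $P'$ is its positive spectral projection; and $|A'|^{1/2}$ has domain $H^{1/2}$.
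\end{Theorem}

\begin{proof}
By Lemma~\ref{mult}, functions in $\cA$ multiply $H^t(N)$ for $|t|<\vartheta$. For $t\ge0$ this follows from $H^t(N)=L^2_xH^t_y\cap H^t_xL^2_y$, and for $t<0$ by duality. In the parametrix $Q_1$ of $L_A$, the localised factors $\mu_k$ have norm $O(1+|k|)$ in $\cA$. So $L_A:H^{t+1}\to H^t$ and $Q_1:H^t\to H^{t+1}$ are bounded for $|t|<\vartheta$. The remainders are compact for $t=0$, and hence for $|t|<\vartheta$ by interpolation.

Let $t\in I$. The operators $c':H^t_\lambda\to H^{t-1}_\lambda$ are compact, and their norms tend to zero as $|\lambda|\to\infty$. So $c':H^t(N)\to H^{t-1}(N)$ is compact, and $\partial_x+A'$ is Fredholm between these spaces. The proof of Lemma~\ref{spec} now gives the first assertion; by Lemma~\ref{index} the exceptional set does not depend on $t$. It also shows that $R'(\lambda)=(A'+\ii\lambda)^{-1}:H^{t-1}_\lambda\to H^t_\lambda$ is uniformly bounded for real $\lambda$.

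Fix $t\in(1/2,\vartheta)$. We claim that
\begin{gather}
\Big\|\int V(\lambda)\,d\lambda\Big\|_{H^{1/2}}^2\le C\int|\lambda|^{2-2t}\|V(\lambda)\|^2_{H^t_\lambda}\,d\lambda,\label{q1}\\
\int|\lambda|^{2-2t}\|R(\lambda)h\|^2_{H^t}\,d\lambda\le C\|h\|^2_{H^{1/2}} .\label{q2}
\end{gather}
The first follows from the Cauchy--Schwarz inequality in each eigenspace of $\Lambda$, since $\int|\lambda|^{2t-2}(\xi^2+\lambda^2)^{-t}d\lambda=C/\xi$. In the second only $|\lambda|\ge1$ matters. Split $h=h^\flat+h^\sharp$ according to $\Lambda\le|\lambda|$ or $\Lambda>|\lambda|$. Lemma~\ref{spec} gives $\|R(\lambda)\|_{L^2\to H^t}\le C|\lambda|^{t-1}$, and we have $\ii\lambda R(\lambda)h^\flat=h^\flat-R(\lambda)Ah^\flat$. Hence
\[
\|R(\lambda)h\|_{H^t}\le C\big(|\lambda|^{t-1}\|h^\sharp\|_{L^2}+|\lambda|^{-1}\|h^\flat\|_{H^t}\big),
\]
and \eqref{q2} follows by integrating in each eigenspace.

Apply these bounds to $P'-P=-\frac1{2\pi}\int R'(\lambda)c'R(\lambda)\,d\lambda$. They show that this operator has norm at most $C\|c'\|_{H^t\to H^{t-1}}$ on $H^{1/2}$. Keeping $R'$ fixed, approximate the middle factor $c'$ by smoothing operators $c''$. Since $\|c''R(\lambda)h\|_{H^{t-1}}\le C(1+|\lambda|)^{-1}\|h\|_{L^2}$, the resulting operators are bounded $L^2\to H^{1/2}$ by \eqref{q1}. So $P'-P$ is compact on $H^{1/2}$.

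The adjoints $A^*$ and $(A')^*$ are both lower order perturbations of $-\alpha_0^{i*}\nabla_i$, to which the same reasoning applies. By \eqref{pv}, the operators associated with them are the adjoints of $P$ and $P'$. Hence $P'-P$ is also compact on $H^{-1/2}$.

In the symmetric case $(A')^{-1}$ is compact, injective and symmetric on $L^2$, so $A'$ is self-adjoint. The spectral theorem identifies $P'$. The form of the isomorphism $A'(2P'-1):H^{1/2}\to H^{-1/2}$ equals $\||A'|^{1/2}h\|^2$ on the domain of $A'$, which is dense in $H^{1/2}$. It is thus non-negative, and hence coercive. This identifies the domain of $|A'|^{1/2}$.
\end{proof}

Moving finitely many eigenfunctions across the spectral cut changes $P'$ by a finite rank operator from $H^{-1/2}$ to $H^{1/2}$. We therefore obtain the following.

\begin{Corollary}\label{BCcor}
Let $\cL$ be locally uniformly elliptic, with $a^j\in W^{1,n^*}_\loc\cap L^\infty_\loc$ and $b\in L^{n^*}_\loc$. Let $A'$ be a symmetric operator as in Theorem~\ref{sa}, possibly with kernel. Let $P'$ project onto its positive eigenspaces, with finitely many eigenfunctions added or removed. Then Theorems~\ref{main} and~\ref{solv} hold for \eqref{K}, whenever $K$ is bounded on $H^{1/2}$ and $H^{-1/2}$.
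\end{Corollary}

This is the regularity theorem of \cite{BC}, for the same boundary conditions, without continuity of the $a^j$ and without the conditions on $Y$ in \eqref{old}.

\section{Examples and counterexamples}\label{s8}

\paragraph{Chiral conditions.}
Assume Hypotheses~\ref{hyp} with any $p>2$. Let $\varepsilon$ be a Lipschitz endomorphism of $E|_Y$ with $\varepsilon^2=1$ and $\varepsilon\alpha_0^i=-\alpha_0^i\varepsilon$. Then $\varepsilon\in\fB$, and $-\varepsilon A\varepsilon$ is another operator of the form \eqref{A}. Its projection is $\varepsilon(1-P)\varepsilon$, so Theorem~\ref{compare} gives $\varepsilon P\varepsilon\approx1-P$. For $\cK=\frac12(1\pm\varepsilon)$ it follows that $2P\cK P\approx P$ and $2\cK P\cK\approx\cK$. Thus $\cK$ is elliptic, with $\cR=2P\cK$.

\paragraph{The Dirac operator.}
Let $M$ be spin, with a metric $g$ such that $g,g^{-1}\in W^{1,n^*}_\loc\cap L^\infty_\loc$. As in \cite[\S10]{BC}, suppose that $\partial_x$ is the unit normal along $Y$. Identify the spinors of $g$ with those of a smooth metric which is a product on the collar, using the positive square root of $g$. The Dirac operator then satisfies Hypotheses~\ref{hyp} with $p=n^*$. The symmetric Dirac operator of $(Y,g|_Y)$ differs from $\alpha_0^i\nabla_i$ by terms with entries of the form $f$ and $f'\partial_if$, where $f,f'\in\cA$. So Corollary~\ref{BCcor} applies to the Atiyah--Patodi--Singer condition, although $g$ may be discontinuous. Here $b$ contains first derivatives of $g$, which is why we take $p=n^*$.

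\medskip
We now show that the hypotheses of Theorem~\ref{main} are sharp. The first examples are singular in the interior, so they apply to every boundary condition. The logarithmic profile below is suggested by the planar Beltrami equation; compare \cite{CFMOZ}.

\begin{Theorem}\label{sharp}
In each of the following cases there is a uniformly elliptic operator $\cL$ on $\R^n$, equal to the flat Dirac operator outside a small ball, with $\cL^\dagger:H^1\to L^2$ bounded, and there are compactly supported $u\in L^2\setminus H^1$ and $f\in L^2$ with $\int\la u,\cL^\dagger\phi\ra=\int\la f,\phi\ra$ for all $\phi\in H^1$.
\begin{enumerate}
\item[(a)] $n\ge2$, $a^j\in W^{1,2}_\loc\cap C^0$, and $b=0$.
\item[(b)] $n\ge3$, $a^j\in W^{1,s}_\loc\cap L^\infty$ for all $s<n$, and $b=0$.
\item[(c)] The $a^j$ are constant, and $b\in L^s$ for all $s<n$ if $n\ge3$, or $b\in L^2$ if $n=2$.
\end{enumerate}
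\end{Theorem}

\begin{proof}
Let $\gamma^j$ be skew-adjoint matrices with $\gamma^j\gamma^l+\gamma^l\gamma^j=-2\delta^{jl}$. Let $(\rho,\omega)$ be polar coordinates on the first factor of $\R^k\times\R^{n-k}$, and put $\ell=\log(1/\rho)$. Take cutoffs $0\le\chi,\chi_1\le1$ in a small ball, equal to $1$ near the origin, with $\chi\chi_1=\chi_1$. For a constant spinor $\psi\ne0$, set
\[
\cL=\gamma^j\partial_j+\chi\,\gamma(\omega)\big((\theta(\rho)-1)\partial_\rho+\beta(\rho)\big),\qquad
u=\chi_1w(\rho)\gamma(\omega)\psi .
\]
The operator is uniformly elliptic if $1\le\theta\le2$. Where $\chi=1$ and $\rho>0$,
\[
\cL\big(w\gamma(\omega)\psi\big)=-\big(\theta w'+(k-1)w/\rho+\beta w\big)\psi .
\]
This vanishes for each of the following choices:
\[
\begin{array}{l|cccc}
 & k& w&\theta&\beta\\ \hline
\text{(a)}&2&1/(\rho\ell)&\ell/(\ell-1)&0\\
\text{(b)}&n&\rho^{(1-n)/2}&2&0\\
\text{(c)},\ n\ge3&n&\rho^{(1-n)/2}&1&(1-n)/(2\rho)\\
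\text{(c)},\ n=2&2&1/(\rho\ell)&1&-1/(\rho\ell)
\end{array}
\]
In each case $u\in L^2\setminus H^1$, and $f=\cL u$, computed for $\rho>0$, lies in $L^2$. The quantity $|\partial a|+|b|$ is $O(1/(\rho\ell))$ when $k=2$, and $O(1/\rho)$ when $k\ge3$. In (a), $\theta\to1$ as $\rho\to0$. This gives the stated regularity, and Hardy's inequality shows that $\cL^\dagger:H^1\to L^2$ is bounded. For smooth $\phi$, integration by parts over $\rho>\epsilon$ leaves a boundary term $O(\epsilon^{k-1}w(\epsilon))$, which tends to zero. Density extends the identity to $\phi\in H^1$.
\end{proof}

Placing these examples inside $\T^{n-1}\times[0,\infty)$, and using Theorem~\ref{main}, we obtain the full range of exponents.

\begin{Corollary}
Let $n\ge2$ and $p,s\ge2$. The weak-strong property for the condition $Pu_0=\sigma$ holds for all elliptic systems with $a^j\in W^{1,p}_\loc\cap C^0$ and $b\in L^s_\loc$ if and only if $p>2$, $s>2$ and $s\ge n$.
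\end{Corollary}

Finally, when $p<n$ we required $K$ to be bounded on $\cZ$ rather than on $H^{-1/2}$. Some such change is unavoidable.

\begin{Theorem}\label{sharpK}
Let $2<p<n$. On $M=\T^{n-1}\times[0,\infty)$ there are an elliptic operator $\cL$ and a map $K$ with the following properties. We have $b=0$, and the $a^j\in W^{1,p}_\loc\cap C^0$ are constant on $Y$. Both $K$ and $K^*$ are bounded on $L^2$ and on $H^{1/2}$. The problem $\cL u=0$, $Pu_0=K(1-P)u_0$ has a weak solution which is not in $H^1_\loc(M)$. This remains so if every $\phi\in H^1_c$ with $\cL^\dagger\phi\in L^2$ which satisfies \eqref{adj} is admitted as a test field.
\end{Theorem}

\begin{proof}
Choose $0<\delta<1$ with $(1+\delta)p<n$, and write $z=(y,x)$. Let $A=\gamma^i\partial_i$ on $\T^{n-1}$, and let $P$ be the projection onto its positive eigenspaces. Put
\[
\cL=\theta(\partial_x+A),\qquad \theta=1+\chi(z)\,x|z|^{\delta-1}\exp(\ii|z|^{-2\delta}),
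\]
where $\chi=1$ near $0$, and $\supp\chi$ is so small that $|\theta-1|\le1/2$. Then $\theta$ is continuous and equals $1$ on $Y$. Near $0$,
\[
d\theta=-2\ii\delta\,x|z|^{-2-\delta}\exp(\ii|z|^{-2\delta})\,d|z|+O(|z|^{\delta-1}),
\]
so $\theta\in W^{1,p}_\loc$.

Suppose $\phi\in H^1_c$ and $\cL^\dagger\phi=(-\partial_x+A)(\bar\theta\phi)\in L^2$. Hardy's inequality gives $\phi/|z|\in L^2$. By ellipticity it follows that $x|z|^{-2-\delta}\phi\in L^2$ near $0$, and thus $\bar\theta\phi\in H^1_c$. With $\tau=|y|^{1+\delta/2}$, integrate the one-dimensional inequality
\[
\tau^{-1}|\phi(y,0)|^2\le C\int_0^\tau\big(|\partial_x\phi|^2+\tau^{-4}x^2|\phi|^2\big)dx
\]
over small $y$. We find that $\phi_0$ lies in the weighted space $\mathcal W=L^2(Y,|y|^{-1-\delta/2}dy)$.

Since $1+\delta/2<n-1$, the singular integral operator $P$ is bounded on $\mathcal W$ \cite{St}. Scaling shows that $H^{1/2}\not\subset\mathcal W$. As $\gamma^n$ interchanges the positive and negative eigenspaces of $A$, the space $\mathcal V=\mathcal W\cap(1-P)H^{1/2}$ is a proper subspace of $(1-P)H^{1/2}$. It is dense, and it is a separable Hilbert space in its natural norm.

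A theorem of von Neumann \cite[Theorem 3.6]{FW} states that a non-closed operator range in a separable Hilbert space has a unitary image which meets it only in $0$. Hence there is a bounded injective map $V:L^2(Y)\to(1-P)H^{1/2}$ whose range meets $\mathcal W$ only in $0$. Define $K$ by $K^*=V\Lambda^{-1}P$. Both $K$ and $K^*$ map $L^2$ boundedly into $H^{1/2}$.

If $\phi$ is as above and satisfies \eqref{adj}, then $K^*\phi_0=-(1-P)\phi_0\in\mathcal W$. This forces $P\phi_0=0$, and then $\phi_0=0$. So $\bar\theta\phi$ is an $H^1$ limit of smooth sections supported in the interior. Every $L^2$ solution of $(\partial_x+A)u=0$ is therefore a weak solution of the boundary value problem. It remains to take $u=\exp(-xA)h$ with $h\in PL^2\setminus H^{1/2}$.
\end{proof}

\end{document}
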